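\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LT}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\ball}{\mathbf{b}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Poisson Hole Process: One Short Proof for the Interference Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wireless networks with exclusion zones are commonly described by a \emph{Poisson Hole Process (PHP)}. Yazdanshenasan, Dhillon, Afshang and Chong bounded the Laplace transform of the interference at a typical node of a PHP from below and from above, and gave two refinements of the lower bound. In this paper, we obtain all four bounds from a single one-dimensional identity. Each hole cuts an arc from a circle centered at the receiver, and the Laplace transform depends on the holes only through the length of the union of these arcs. That length is at least the longest arc and at most the sum of the arcs, which gives three of the bounds. The fourth follows from the overlap of two intervals, which replaces and corrects a coordinate computation in the original proof. For the two principal bounds alone, the result is a shortening of the original argument and not a new mechanism.
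\end{abstract}

\section{Introduction}
A receiver can be protected from interference by silencing all transmitters near it. If the potential transmitters and the protected locations form independent Poisson Point Processes (PPPs), the transmitters that stay active form a PHP. Under Rayleigh fading, the coverage probability of a link is a value of the Laplace transform of interference. This transform is hard to evaluate for a PHP because the holes overlap, so the analysis usually relies on bounds. Our aim is to prove the bounds of \cite{YDAC} with as little computation as possible.

\subsection{Related Work and Applications}
The PHP appears as the Hole-1 process in \cite{GH}. It was applied to cognitive radio in \cite{LH} and to heterogeneous cellular networks in \cite{DZH}.

The closest work is \cite{YDAC}, to which all three theorems below are due. Its main result is a pair of bounds. The lower bound keeps only the closest hole \cite[Theorem~1]{YDAC}, and the upper bound counts every hole in full regardless of overlaps \cite[Theorem~2]{YDAC}. The lower bound is then refined using two holes with their exact overlap \cite[Theorem~3]{YDAC}, and using $k$ truncated holes \cite[Theorem~4]{YDAC}. These methods were later adapted to two-tier networks \cite{YDC} and to contact distances \cite{KD}, and sector-shaped holes were considered in \cite{SA}. The estimate behind the upper bound also occurs for general Boolean models in \cite[Section~3]{GL}. We are not aware of a later proof that shortens the one in \cite{YDAC}.

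\subsection{Contributions}
\noindent\emph{One identity for all four bounds.}
We reduce the exact Laplace transform to a radial integral before discarding any hole. The fading and the interferers are then averaged out only once, no auxiliary interference field is needed, and each bound becomes a one-line inequality between lengths of arcs.

\smallskip\noindent\emph{Overlaps without planar geometry.}
The overlap of two holes becomes the overlap of two intervals. This removes the longest computation in the proofs of the four bounds and turns a double integral with several cases into one single integral. The same identity improves the $k$-hole bound in a few lines.

\smallskip\noindent\emph{What is borrowed.}
The choice of which holes to keep in each bound comes from \cite{YDAC}. So does the idea of describing a hole by the angle it subtends at each radius, which is used there for one hole at a time and called \emph{dissolving} the hole. We apply it to the union of all the holes. No result of \cite{YDAC} is assumed.

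\section{Network Model}
\subsection{System Model}
Let $\Phi_1$ and $\Phi_2$ be independent homogeneous PPPs in $\mathbb{R}^2$ with densities $\lambda_1,\lambda_2>0$. Write $\ball(\by,D)$ for the open disk with center $\by$ and radius $D>0$. The PHP is
\begin{equation}
\Psi=\Phi_2\setminus\Xi,\qquad \Xi=\bigcup_{\by\in\Phi_1}\ball(\by,D).
\end{equation}
As in \cite{YDAC}, the receiver is a typical node of $\Psi$, placed at the origin $\bo$ and not counted as an interferer. By Slivnyak's theorem \cite{Hbook}, this leaves the law of $\Phi_2$ unchanged and conditions $\Phi_1$ to avoid $\ball(\bo,D)$. From now on, therefore, $\Phi_1$ is a PPP of density $\lambda_1$ on $\{\|\by\|\ge D\}$, independent of $\Phi_2$. Its points $\by_1,\by_2,\dots$ are numbered so that their distances $V_i=\|\by_i\|$ increase.

With transmit power $P>0$, path-loss exponent $\alpha>2$ and independent fading gains $h_\bx\sim\exp(1)$, the interference and its Laplace transform at $s>0$ are
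\begin{equation}
I=\sum_{\bx\in\Psi}Ph_\bx\|\bx\|^{-\alpha},\qquad
\LT_I(s)=\E\big[e^{-sI}\big].
\end{equation}
The condition $\alpha>2$, which keeps $I$ finite, is implicit in \cite{YDAC}.

\subsection{SIR and Coverage Probability}
A serving link of length $r_0$ with independent gain $h\sim\exp(1)$ has signal-to-interference ratio $\mathtt{SIR}=Phr_0^{-\alpha}/I$. Conditioning on $I$ gives
\begin{equation}
\mathbb{P}(\mathtt{SIR}>\gamma)=\LT_I(\gamma r_0^\alpha/P).
\end{equation}
Each bound below is thus also a bound on coverage probability.

\section{Key Prior Tools}
We need two textbook properties of a PPP \cite{Kingman}.

\subsection{Probability Generating Functional}
Let $\Pi$ be a PPP with locally finite mean measure $\nu$. If $u$ is measurable and either $0\le u\le1$ or $u\ge1$, then
\begin{equation}\label{eq:pgfl}
\E\prod_{\bx\in\Pi}u(\bx)=\exp\left(\int(u-1)\dd\nu\right).
\end{equation}
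When $u$ is constant on a bounded set and equals one elsewhere, this is the generating function of a Poisson variable. Independence extends it to step functions, and monotone limits give both stated cases.

\subsection{Distances to the Hole Centers}
By the mapping and marking theorems, the numbers $\pi\lambda_1(V_i^2-D^2)$ are the arrival times of a unit-rate Poisson process, and the directions of the $\by_i$ are independent, uniform, and independent of the distances. The first $k$ arrival times have density $e^{-t_k}$ on $0<t_1<\dots<t_k$. Hence $(V_1,\dots,V_k)$ has density
\begin{equation}\label{eq:pk}
p_k(v_1,\dots,v_k)=(2\pi\lambda_1)^k\,v_1\cdots v_k\,
e^{-\pi\lambda_1(v_k^2-D^2)}
\end{equation}
on $D<v_1<\dots<v_k$.

\section{Proposed Approach to the Laplace Transform of Interference}
Consider the circle of radius $r>0$ around the receiver and a hole centered at distance $v\ge D$. A point of the circle at angle $\psi\in(-\pi,\pi]$ from the direction of the hole is covered if and only if
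\[
r^2+v^2-2rv\cos\psi<D^2.
\]
This says that $|\psi|<\theta(r,v)$, where
\begin{equation}\label{eq:theta}
\theta(r,v)=
\begin{cases}
\arccos\dfrac{r^2+v^2-D^2}{2rv},&|r-v|<D,\\[1mm]
0,&\text{otherwise}.
\end{cases}
\end{equation}
Thus the $i$th hole covers an arc $A_i(r)$ of angular length $2\theta(r,V_i)$. Let $\ell(r)$ be the angular length of $\bigcup_iA_i(r)$. By monotonicity and subadditivity of length,
\begin{equation}\label{eq:arcs}
\boxed{\ \max_i\,2\theta(r,V_i)\ \le\ \ell(r)\ \le\ \sum_i2\theta(r,V_i).\ }
\end{equation}

The next lemma shows that $\ell$ is all we need to know about the holes. With $\sinc(x)=\sin(\pi x)/(\pi x)$, put
\begin{align}
w(r)&=\frac{\lambda_2\,r}{1+r^\alpha/(sP)},\\
\LT_0(s)&=\exp\left(-\pi\lambda_2\frac{(sP)^{2/\alpha}}{\sinc(2/\alpha)}\right).
\end{align}
Here $\LT_0$ is the classical transform for a network without holes.

\begin{lem}[Radial Identity]\label{lem:id}
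The Laplace transform of interference at the typical node is
\begin{equation}\label{eq:id}
\LT_I(s)=\LT_0(s)\,\E\exp\left(\int_0^\infty\ell(r)\,w(r)\dd r\right).
\end{equation}
\end{lem}
\begin{proof}See Appendix~\ref{app:id}.\end{proof}

Substituting \eqref{eq:arcs} into \eqref{eq:id} gives the main theorem, which consists of Theorems~1 and~2 of \cite{YDAC}.

\begin{theorem}[Lower and Upper Bounds]\label{thm:main}
Let
\begin{equation}\label{eq:f}
f(v)=\int_{v-D}^{v+D}2\theta(r,v)\,w(r)\dd r.
\end{equation}
Then
\begin{align}
\frac{\LT_I(s)}{\LT_0(s)}&\ge
\int_D^\infty e^{f(v)}\,2\pi\lambda_1v\,e^{-\pi\lambda_1(v^2-D^2)}\dd v,
\label{eq:lower}\\
\frac{\LT_I(s)}{\LT_0(s)}&\le
\exp\left(2\pi\lambda_1\int_D^\infty\big(e^{f(v)}-1\big)v\dd v\right).
\label{eq:upper}
\end{align}
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

\section{Accounting for Overlaps Between Holes}
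The lower bound \eqref{eq:lower} uses the arc of the closest hole on every circle. Since \eqref{eq:arcs} holds circle by circle, we may instead use different holes at different radii. One such choice gives Theorem~4 of \cite{YDAC}.

\begin{theorem}[Lower Bound with $k$ Holes]\label{thm:k}
Let $J_1=(V_1-D,V_1+D)$ and, for $i\ge2$,
\[
J_i=\big(\max\{V_i-D,\,V_{i-1}+D\},\ V_i+D\big).
\]
For every $k\ge1$,
\begin{equation}\label{eq:k}
\frac{\LT_I(s)}{\LT_0(s)}\ge
\E\exp\left(\sum_{i=1}^k\int_{J_i}2\theta(r,V_i)\,w(r)\dd r\right),
\end{equation}
where the expectation is the integral against the density \eqref{eq:pk}.
\end{theorem}
\begin{proof}See Appendix~\ref{app:k}.\end{proof}

Using the union of the first two arcs gives Theorem~3 of \cite{YDAC}. For two holes with centers $\by_1,\by_2$ at distances $v_1,v_2\ge D$, whose directions differ by $\phi\in[-\pi,\pi]$, the overlap term is defined there as
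\begin{equation}\label{eq:Bdef}
\mathcal{B}(v_1,v_2,\phi)=
\int_{\ball(\by_1,D)\cap\ball(\by_2,D)}
\frac{\mathrm{d}\bx}{1+\|\bx\|^\alpha/(sP)}.
\end{equation}

\begin{theorem}[Lower Bound with Two Overlapping Holes]\label{thm:two}
Let $(V_1,V_2)$ have density $p_2$, and let $\phi$ be independent and uniform on $[-\pi,\pi]$. Then
\begin{equation}\label{eq:two}
\frac{\LT_I(s)}{\LT_0(s)}\ge
\E\,e^{f(V_1)+f(V_2)-\lambda_2\mathcal{B}(V_1,V_2,\phi)}.
\end{equation}
Moreover, with $\theta_i=\theta(r,v_i)$ and $[x]^+=\max\{x,0\}$,
\begin{multline}\label{eq:B}
\lambda_2\mathcal{B}(v_1,v_2,\phi)\\
=\int_0^\infty\big[\min\{2\theta_1,\,2\theta_2,\,\theta_1+\theta_2-|\phi|\}\big]^+w(r)\dd r.
\end{multline}
\end{theorem}
\begin{proof}See Appendix~\ref{app:two}.\end{proof}

\begin{remark}[Evaluation of the overlap]\label{rem:B}
In the January 2016 arXiv version of \cite{YDAC}, Appendix~F evaluates \eqref{eq:Bdef} by a Cartesian double integral whose outer limits are the abscissae of the two points where the boundaries of the holes cross. These limits need not span the whole overlap. If $v_1<v_2<v_1+2D$ are fixed and $\phi\to0$, the two abscissae merge and that double integral tends to zero, whereas \eqref{eq:Bdef} has a positive limit. We therefore prove \eqref{eq:two} with $\mathcal{B}$ as defined in \eqref{eq:Bdef}, and \eqref{eq:B} should replace the Cartesian expression. The other three bounds are unaffected.
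\end{remark}

Overlaps are also treated on average in \cite[Proposition~2]{YDAC}, which yields an approximation. If we average only over the directions of the holes, we obtain a bound. The tool is Jensen's inequality, whose use for a PPP with random density is standard; see, e.g., \cite[Appendix~B]{SGA}. None of the preceding results depends on this proposition.

\begin{prop}[Dissolving $k$ Holes Together]\label{prop:avg}
For every $k\ge1$,
\begin{equation}\label{eq:avg}
\LT_I(s)\ge\E\exp\left(-2\pi\!\int_0^\infty
\prod_{i=1}^k\Big(1-\frac{\theta(r,V_i)}{\pi}\Big)w(r)\dd r\right).
\end{equation}
This bound is at least as tight as Theorem~\ref{thm:k} with the same $k$.
\end{prop}
\begin{proof}See Appendix~\ref{app:avg}.\end{proof}

\section{Comparison and Discussion}
In \cite{YDAC}, each lower bound starts from a modified interference field, and the transform of that field is then computed. The average over the fading and the interferers is consequently taken separately for no hole, one hole, all holes, two holes and $k$ truncated holes (Appendices A, B, D, F and G there). Here it is taken once, in Lemma~\ref{lem:id}, and every later comparison is deterministic.

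The saving differs from one bound to another. Theorem~\ref{thm:main} no longer needs a separate single-hole lemma, and its two halves are the two sides of one inequality. However, the original proofs of these two bounds were already short, and we use the same comparisons and the same properties of a PPP. Likewise, Theorem~\ref{thm:k} keeps the original truncation, although its proof is now two sentences. For Theorem~\ref{thm:two}, a whole computation disappears: there are no circle equations to solve, no intersection points, and no cases according to the sign of $\phi$.

\section{Conclusions}
The Laplace transform of interference in a PHP depends on the holes only through the angle that they cover on each circle around the receiver. The four bounds of \cite{YDAC} follow by comparing this angle with one arc, with the union of two arcs, or with the sum of all arcs. The same description gives a single-integral formula for the overlap of two holes and a bound that dominates the $k$-hole bound.

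\appendix

\subsection{Proof of Lemma~\ref{lem:id}}\label{app:id}
Given the holes,
\begin{align}
\E\big[e^{-sI}\mid\Phi_1\big]
&\stackrel{(a)}{=}\E\Bigg[\prod_{\bx\in\Phi_2\setminus\Xi}
\frac{1}{1+sP\|\bx\|^{-\alpha}}\ \Bigg|\ \Phi_1\Bigg]\nonumber\\
&\stackrel{(b)}{=}\exp\left(-\int_0^\infty\big(2\pi-\ell(r)\big)w(r)\dd r\right).
\label{eq:cond}
\end{align}
Step (a) averages over the gains. Step (b) is \eqref{eq:pgfl} for $\Phi_2$, written in polar coordinates, since the uncovered angle at radius $r$ is $2\pi-\ell(r)$. With $\delta=2/\alpha\in(0,1)$ and $t=r^\alpha/(sP)$, Euler's integral gives
\begin{align*}
2\pi\int_0^\infty w(r)\dd r
&=\pi\lambda_2(sP)^\delta\,\delta\int_0^\infty\frac{t^{\delta-1}}{1+t}\dd t\\
&=\pi\lambda_2(sP)^\delta\frac{\pi\delta}{\sin\pi\delta}
=-\log\LT_0(s).
\end{align*}
Taking the expectation of \eqref{eq:cond} yields \eqref{eq:id}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}
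Integrating \eqref{eq:arcs} against $w$ gives
\[
f(V_1)\le\int_0^\infty\ell(r)\,w(r)\dd r\le\sum_if(V_i).
\]
By Lemma~\ref{lem:id},
\[
\E\,e^{f(V_1)}\le\frac{\LT_I(s)}{\LT_0(s)}\le
\E\prod_{\by\in\Phi_1}e^{f(\|\by\|)}.
\]
Evaluating the left side by \eqref{eq:pk} with $k=1$ gives \eqref{eq:lower}. Evaluating the right side by \eqref{eq:pgfl} with $u(\by)=e^{f(\|\by\|)}\ge1$ gives \eqref{eq:upper}.

\subsection{Proof of Theorem~\ref{thm:k}}\label{app:k}
The intervals $J_i$ are disjoint, and $\ell(r)\ge2\theta(r,V_i)$ on $J_i$ by \eqref{eq:arcs}. Substitute this into \eqref{eq:id} for $i\le k$, and use $\ell\ge0$ elsewhere.

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}
Writing $|\cdot|$ for angular length, we have
\begin{align*}
\ell(r)&\ge|A_1(r)\cup A_2(r)|\\
&=2\theta(r,V_1)+2\theta(r,V_2)-|A_1(r)\cap A_2(r)|.
\end{align*}
In polar coordinates, \eqref{eq:Bdef} reads
\[
\lambda_2\mathcal{B}=\int_0^\infty|A_1(r)\cap A_2(r)|\,w(r)\dd r.
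\]
Hence \eqref{eq:id} gives \eqref{eq:two}.

For \eqref{eq:B}, rotate and reflect so that the arcs are $(-\theta_1,\theta_1)$ and $(|\phi|-\theta_2,|\phi|+\theta_2)$. Since $v_i\ge D$, \eqref{eq:theta} gives $\theta_i<\pi/2$. Both intervals thus lie in $(-\pi/2,3\pi/2)$, so their overlap on the circle is their overlap on the line. Its length is the positive part of
\begin{multline*}
\min\{\theta_1,|\phi|+\theta_2\}-\max\{-\theta_1,|\phi|-\theta_2\}\\
=\min\{2\theta_1,\,2\theta_2,\,\theta_1+\theta_2-|\phi|\}.
\end{multline*}

\subsection{Proof of Proposition~\ref{prop:avg}}\label{app:avg}
Given the distances, the arcs $A_i(r)$ miss a fixed direction independently, with probabilities $1-\theta(r,V_i)/\pi$. Integrating over that direction gives
\[
\E\big[2\pi-\ell(r)\mid V_1,\dots,V_k\big]
\le2\pi\prod_{i=1}^k\Big(1-\frac{\theta(r,V_i)}{\pi}\Big).
\]
Now \eqref{eq:avg} follows from \eqref{eq:cond} and the conditional Jensen inequality for $x\mapsto e^{-x}$. Finally, bound the product from above by its $i$th factor on $J_i$ for $i\le k$, and by one elsewhere. This reduces \eqref{eq:avg} to \eqref{eq:k}.

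\end{document}
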